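\documentclass[amsmath,amssymb]{revtex4}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Logarithmic Cusps of the Localization Length in Ladder Models of DNA with Long-Range Correlation}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Two- and three-chain tight-binding models, with a base sequence generated by the modified Bernoulli map, have been used to study numerically how correlation affects localization in DNA. We derive the local form of their Lyapunov exponents as functions of energy, at any disorder strength and throughout the stationary regime $1\le B<2$. At all but finitely many energies, each exponent either is H\"older continuous or obeys
$\gamma(E+\epsilon)-\gamma(E)=(\Omega(E)+o(1))\,|\log|\epsilon||^{-(3-B)/(B-1)}$,
where $\Omega(E)$ is an explicit series. For the sum of the positive exponents, $\Omega(E)>0$ exactly at the bound-state energies of finite words enclosed between two uniform chains. The integrated density of states obeys a similar law with exponent $2/(B-1)$. As a result the localization length has a dense set of logarithmic peaks over whole intervals of the spectrum, which uncorrelated sequences cannot produce.
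\end{abstract}

\maketitle

\section{Introduction}

Charge transport in DNA depends on the order of the bases, and natural base sequences are correlated over long distances \cite{voss}. A simple setting for this problem is the ladder model of Iguchi \cite{iguchi}. Yamada \cite{yamada04} supplied it, and a three-chain extension, with sequences generated by the modified Bernoulli map \cite{aizawa}. The numerical results, reviewed by Yamada and Iguchi \cite{review}, show that correlation lengthens the localization length in part of the spectrum and alters the local structure of the Lyapunov exponents as functions of energy. Single chains driven by the same map were studied numerically in Refs.~\cite{yga,yamada17}. In this paper we determine that local structure analytically.

For sequences with short memory much is known. Le Page \cite{lepage} proved H\"older continuity of the Lyapunov exponent for independent disorder. Pastur and Shamis \cite{pastur} recently proved it for Markov potentials with a spectral gap, using the angle between the two half-line solutions. Binary chains have power-law singularities at the bound-state energies of finite islands, as found by Halperin \cite{halperin} and by Nieuwenhuizen and Luck \cite{nl}; see also Refs.~\cite{st,bd}.

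Beyond short memory, the general result is the bound $C/|\log\epsilon|$ of Craig and Simon \cite{cs} on the number of states in a window of width $\epsilon$. H\"older continuity can fail at a single critical energy, as in Dyson's chain \cite{dyson,dks}. Duarte and Graxinha \cite{dg} showed that it can also fail for unbounded independent potentials, and Hurtado \cite{hurtado} studied localization for heavy-tailed potentials. These works give neither the size of the singularities for a long-range correlated sequence nor the behavior of the individual exponents of a multichannel system.

Our results are as follows.
(i) At every energy outside a finite set we obtain the leading logarithmic singularity, with its coefficient, of each Lyapunov exponent and of the integrated density of states.
(ii) We identify the energies at which the coefficient for the density of states is nonzero.
(iii) We show that in both models the localization length has logarithmic peaks at a dense set of energies in intervals of the spectrum.

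The mechanism is Halperin's pinning of a level between two barriers. The main probabilistic tool, Lemma~\ref{pivot}, is a version of the pivoting technique of Gou\"ezel \cite{gouezel} and P\'eneau \cite{peneau}, adapted here to dependent sequences.

Section II describes the sequences. Section III gives the models and the results, which are derived in Sect.~IV. The appendices contain the supporting calculations.

\section{Correlated Base Sequences}

The modified Bernoulli map is $X_{n+1}=F(X_n)$, with
\begin{equation}
F(X)=\begin{cases}X+2^{B_0-1}X^{B_0} & (X\in I_0=[0,1/2)),\\
X-2^{B_1-1}(1-X)^{B_1} & (X\in I_1=[1/2,1)).\end{cases}
\end{equation}
The $n$th base pair is the letter $s_n=s$ when $X_n\in I_s$, where $0$ stands for A-T and $1$ for G-C. We assume $1\le B_0,B_1<2$ and put
\begin{equation}
\alpha_s=\frac1{B_s-1}\in(1,\infty].
\end{equation}

Cut the sequence into maximal runs of equal letters, of lengths $r_k$, with the letter $0$ in the even runs. The boundary between runs $k-1$ and $k$ is called junction $k$. For almost every $X_0$ the statistics of the runs are those of a process $(r_k)_{k\in\mathbb Z}$ that is stationary and ergodic under $k\to k+2$. We write $P$ and $\langle\cdot\rangle$ for its law and mean, and $\bar m=\langle r_0+r_1\rangle$. Appendix~\ref{appmap} proves three properties.

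(R1) Every finite list of run lengths has positive probability. The joint law of the runs on the two sides of a junction lies between $C_0^{-1}$ and $C_0$ times the product of the two marginal laws.

(R2) For a run of the letter $s$, $P(r_k>\ell)\le C\ell^{-\alpha_s}$. The tail is exponential if $B_s=1$.

(R3) Let $w$ be a finite word that neither begins with $s$ nor ends with $s'$. It may be empty if $s\ne s'$. If $B_s,B_{s'}>1$, the frequency per base pair of the word $s^\ell w\,s'^{\,\ell'}$ is
\begin{equation}
\big(p(s,w,s')+o(1)\big)\,\ell^{-\alpha_s}\ell'^{-\alpha_{s'}}\qquad(\ell,\ell'\to\infty),
\end{equation}
with the positive constant $p(s,w,s')$ of Eq.~(\ref{pformula}).

By (R1), conditioning on all runs outside a stretch increases probabilities for that stretch by at most a constant factor. Likewise, given the stretch, the law of the two outer parts is at most a constant times the product of their laws.

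\section{Tight-Binding Models for the Ladder Systems}

\subsection{Two- and Three-Chain Models}

All on-site energies are zero. In the two-chain model, both backbones carry the nonzero hopping integrals $a$ and $b$ alternately. The sugar sites of the $n$th base pair are joined by $W_{s_n}$, with $W_0\ne W_1$. The combinations $\phi^A\pm\phi^B$ decouple. For $E\ne0$, elimination of the phosphate sites leaves
\begin{equation}
u_{n+1}+u_{n-1}=x^\pm_{s_n}u_n,\qquad x_s^\pm=\frac{E^2\mp W_sE-a^2-b^2}{ab}.
\label{two}
\end{equation}
We call each of these channels a \emph{block}, of width $d=1$.

In the three-chain model, $\phi_n=(\phi^A_n,\phi^C_n,\phi^B_n)^t$ obeys
\begin{equation}
A_n\phi_{n+1}+A_{n-1}\phi_{n-1}+V_n\phi_n=E\phi_n,\qquad A_n={\rm diag}(a,c(n),b).
\label{three}
\end{equation}
Here $V_n$ joins the middle site to each outer site with amplitude $W_{s_n}$. The hopping $c(n)$ equals $c_s$ between two letters $s$, and $c_*$ between different letters. We take $a,b,c_0,W_0>0$ and the rules of Ref.~\cite{review}:
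\begin{equation}
W_1=W_0/2,\qquad c_1=c_0/2,\qquad c_*=3c_0/4 .
\end{equation}
If $a\ne b$, this is one block with $d=3$. If $a=b$, then $\phi^A-\phi^B$ is a clean chain. The remainder is a block with $d=2$, $A_n={\rm diag}(a,c(n))$ and rung $\sqrt2\,W_{s_n}$. From now on $A_s,V_s$ denote the matrices of the pure chain of letter $s$, and $A_*$ the hopping matrix at a junction.

In every block, the transfer matrix through a run of letter $s$ is symplectic and has the form
\begin{equation}
M_k(E)=T_s(E)^{r_k}J_s .
\end{equation}
For Eq.~(\ref{two}), $T_s=\left(\begin{smallmatrix}x_s&-1\\1&0\end{smallmatrix}\right)$ and $J_s=1$. For Eq.~(\ref{three}) we use the data $(\phi_n,A_n\phi_{n+1})$. Then $T_s$ is the one-step matrix of the pure chain, and $J_s={\rm diag}(A_s^{-1}A_*,A_sA_*^{-1})$.

The eigenvalues of $T_s$ are $\lambda^{\pm1}$, with $\lambda+\lambda^{-1}=x$. In the first model $x=x_s^\pm$. In the second, $x$ runs over the eigenvalues of $R_s=A_s^{-1}(E-V_s)$, which are real and simple for real $E$. A mode is propagating if $|x|<2$ and evanescent if $|x|>2$.

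We call a real $E\ne0$ \emph{regular} if no $x$ equals $\pm2$ and the possible values of $M_1M_0$ generate a Zariski dense semigroup of $Sp(2d,\mathbb R)$. Appendix~\ref{appzar} shows that all but finitely many energies are regular. For regular $E$ we define
\begin{equation}
\alpha=\min\{\alpha_s:\ T_s(E)\text{ has an evanescent mode}\},
\end{equation}
with $\alpha=\infty$ if there is no such letter.

Let $\gamma_1\ge\dots\ge\gamma_d$ be the nonnegative Lyapunov exponents of the block per base pair, at real or complex energy. Put $\Gamma_j=\gamma_1+\dots+\gamma_j$. Let $N$ be the density of states measure of the block per base pair, and $\Sigma$ its almost sure spectrum.

\subsection{The Cusp Law}

For a triple $(s,w,s')$ as in (R3), let $H_{sws'}$ be the block Hamiltonian of the sequence $\cdots sss\,w\,s's's'\cdots$. Let $M_w$ be the transfer matrix through $w$. Near a regular $E$, the matrices $T_s(z)$ and $T_{s'}(z)$ have analytic eigenbases. Write $J_{s'}M_w(z)$ in these bases.

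Take a set $I$ of $j$ modes of $T_s$ and a set $I'$ of $j$ modes of $T_{s'}$. Let $\nu(I,I')\in\{0,1,\dots,\infty\}$ be the order of vanishing at $z=E$ of the minor with columns $I$ and rows $I'$. Put $k_I=\sum_{\lambda\in I}\log|\lambda(E)|$, and define
\begin{equation}
\tau_j(x,y)=\max_{I,I'}\big(k_Ix+k_{I'}y-\nu(I,I')\big)-\max_{\nu(I,I')=0}\big(k_Ix+k_{I'}y\big)\ \ge0 .
\label{tau}
\end{equation}
For $\alpha<\infty$, set $\Omega_0=0$ and
\begin{equation}
\Omega_j(E)=\sum_{(s,w,s'):\ \alpha_s=\alpha_{s'}=\alpha}p(s,w,s')\int_0^\infty\!\!\int_0^\infty\tau_j(x,y)\,\frac{\alpha^2\,dx\,dy}{(xy)^{\alpha+1}} .
\label{Omega}
\end{equation}

\begin{theorem}
Consider any of the blocks, and let $E$ be regular.

(a) $\gamma_1(E)>\dots>\gamma_d(E)>0$.

(b) If $\alpha<\infty$, the series (\ref{Omega}) converges. As $z\to E$ in the complex plane,
\begin{equation}
\gamma_j(z)-\gamma_j(E)=\frac{\Omega_j(E)-\Omega_{j-1}(E)+o(1)}{|\log|z-E||^{2\alpha-1}}\qquad(1\le j\le d).
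\label{cusp}
\end{equation}
As $\epsilon\downarrow0$,
\begin{equation}
N([E-\epsilon,E+\epsilon])=\frac{(2\alpha-1)\,\Omega_d(E)+o(1)}{|\log\epsilon|^{2\alpha}} .
\label{dos}
\end{equation}

(c) If $\alpha<\infty$, then $\Omega_d(E)>0$ if and only if $E$ is an eigenvalue of some $H_{sws'}$ with $\alpha_s=\alpha_{s'}=\alpha$. In a channel of the two-chain model, if only the letter $s$ is evanescent and $|x_s^\pm|=2\cosh\kappa$, then
\begin{equation}
\Omega_1(E)=\frac{(2\kappa)^{2\alpha}}{2\alpha-1}\sum_{w:\ E\text{ is an eigenvalue of }H_{sws}}p(s,w,s).
\label{explicit}
\end{equation}

(d) If $\alpha=\infty$, all the $\gamma_j$ and the integrated density of states are H\"older continuous near $E$.
\end{theorem}

The physical picture is simple. A level held between two barriers of length $\ell$ feels the rest of the molecule only to order $e^{-2\kappa\ell}$. It is pinned within $\epsilon$ of $E$ when both barriers are longer than $|\log\epsilon|/2\kappa$. This has probability of order $|\log\epsilon|^{-2\alpha}$.

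\subsection{Peaks of the Localization Length}

The localization length $\xi$ is the inverse of the least nonnegative exponent of the whole model. We say that $\xi$ has a \emph{peak} at $E$ if that exponent obeys Eq.~(\ref{cusp}) with a positive coefficient. A peak is a strict local maximum at which $\xi$ is not H\"older continuous of any order.

\begin{corollary}
(i) Let $U$ be an open interval of regular energies on which the letter $s$ has no propagating mode and $\alpha_s=\alpha<\infty$. Then $\Omega_d>0$ on a dense subset of $\Sigma\cap U$.

(ii) Take the two-chain model with the values $W_0=2$, $W_1=1$, $a=1$, $b=1/2$ of Ref.~\cite{review}. The peaks of $\xi$ are dense in $1.33<|E|<2.08$ if $B_0>1$, and in $2.12<|E|<2.80$ if $B_1>1$.

(iii) Take the three-chain model with any parameters, $B_0\le B_1$ and $B_1>1$. Let $E_+$ be the top of its spectrum. The peaks of $\xi$ are dense in some interval $(E_+-\delta,E_+)$.
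\end{corollary}

\emph{Proof.} (i) In a typical sequence, replace every letter outside $[-n,n]$ by $s$. This gives translates of operators $H_{sws}$ that converge strongly to the Hamiltonian. So every point of $\Sigma$ is a limit of points of their spectra. In $U$ such points are eigenvalues, because $H_{sws}$ is a finite-rank perturbation of the pure chain. Conversely, every word occurs in a typical sequence, so the spectra of the $H_{sws}$ and of the pure chains lie in $\Sigma$. Now apply Theorem 1(c).

(ii) By the symmetry $E\to-E$, which exchanges the channels, take $E>0$. Here $x_s^\pm=2(E^2\mp W_sE-5/4)$. In the $+$ channel, the positive-energy bands of the letters $1$ and $0$ are $[1.207\ldots,2.081\ldots]$ and $[2.118\ldots,2.802\ldots]$. They are disjoint, so (i) applies in each.

For $E>1.33$ we have $x_s^->|x_s^+|+2$. By Eq.~(\ref{two}), the exponent of the $+$ channel is at most the mean of $\log(|x^+|+1)$. That of the $-$ channel is at least the mean of $\log(x^--1)$. So the $+$ channel determines $\xi$.

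(iii) The entries of the Hamiltonian are nonnegative and are largest for the pure A-T chain. Hence $E_+$ is the top of the A-T spectrum, and it lies strictly above the G-C spectrum. So (i) applies just below $E_+$, with $s=1$. Appendix~\ref{appedge} shows that near $E_+$ the sum $\Gamma_{d-1}$ is real analytic and $\xi=1/\gamma_d$. Thus $\Omega_{d-1}=0$ there. \hfill$\Box$

\section{Derivation of the Cusp Law}

\subsection{Transversality along the Chain}

Fix $j\le d$. Let ${\cal V}\subset\bigwedge^j\mathbb C^{2d}$ be spanned by the exterior products that represent isotropic $j$-planes. This is an irreducible representation of the symplectic group. By the Cartan decomposition, a symplectic matrix has the same norm on ${\cal V}$ as on $\bigwedge^j\mathbb C^{2d}$. In Sects.~IV\,A--D all matrices act on ${\cal V}$, where the top exponent is $\Gamma_j$.

The \emph{overlap} of a covector $f$ and a vector $e$ is $|fe|/(|f||e|)$. We work in a small complex disc about a regular energy. The constants $C,c$ are uniform in this disc.

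\begin{lemma}\label{pivot}
There are $\eta_0>0$ and $\rho<1$ with the following properties. Take $n$ consecutive runs, each evaluated at a prescribed energy in the disc.

(i) Place any nonzero vector at the left end and any nonzero covector at the right end, and transport both along the stretch. Except with probability $C\rho^n$, their overlap is at least $\eta_0$ at some junction.

(ii) Except with probability $C\rho^n$, the ratio of the second to the first singular value of the product is at most $C\rho^n$.
\end{lemma}

The proof is in Appendix~\ref{apppivot}. By (ii), the top exponent on ${\cal V}$ is simple. The gap below it is $\gamma_j-\gamma_{j+1}$ for $j<d$, and $2\gamma_d$ for $j=d$. This proves Theorem 1(a).

Oseledets' theorem now gives unit vectors $e_k(z)$, depending on the runs to the left of junction $k$, and unit covectors $f_k(z)$, depending on the runs to its right. They satisfy $M_ke_k\parallel e_{k+1}$ and $f_{k+1}M_k\parallel f_k$, and
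\begin{equation}
\bar m\,\Gamma_j=\sum_{k=0,1}\langle\log|M_ke_k|\rangle=\sum_{k=0,1}\langle\log|f_{k+1}M_k|\rangle .
\label{osel}
\end{equation}

Let $E$ be real, $\epsilon=|z-E|$ and $L=\log(1/\epsilon)$. From now on $e_k=e_k(z)$ and $f_k=f_k(E)$. With $z'$ ranging over $\{z,E\}$, define
\begin{equation}
t_k=\max_{z'}\log\frac{\|M_k(z')\|}{|f_{k+1}M_k(z')e_k|},\qquad
\zeta_k=1+\max_{z'}\log\big(\|M_k(z')\|\,\|M_k(z')^{-1}\|\big).
\end{equation}
Transport through run $k$ changes an overlap by at most a factor $e^{\zeta_k}$. Always $\zeta_k\le Cr_k$. If all modes of the letter propagate, their eigenvalues have modulus $1+O(\epsilon)$, and so $\zeta_k\le C(1+\epsilon r_k)$. Hence, by (R2),
\begin{equation}
P(\zeta_k>t)\le C\psi(t),\qquad
\psi(t)=\begin{cases}t^{-\alpha}+\epsilon/t&(\alpha<\infty),\\ 1/t&(\alpha=\infty).\end{cases}
\end{equation}

Lemma~\ref{pivot} has a first consequence. For a fixed unit covector $y$, the inequality $|ye_k|<e^{-t}$ with $t$ large requires one of two events. Either $\zeta_{k-1}+\dots+\zeta_{k-n}>t/2$, or part (i) fails on these $n$ runs. Letting $t\to\infty$ and then $n\to\infty$, the probability tends to zero, uniformly in $y$ and $z$. The same holds for $f_{k'}$ tested on a fixed vector.

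Now let $G\ne0$ be determined by the runs between junctions $k$ and $k'$. Apply the first statement to the top singular covector of $G$, and the second to the vector $Ge_k$. By (R1),
\begin{equation}
P\big(|f_{k'}Ge_k|<e^{-t}\|G\|\ \big|\ r_k,\dots,r_{k'-1}\big)\to0\qquad(t\to\infty),
\label{generic}
\end{equation}
uniformly in $G$, in the conditioning and in the energies.

\subsection{A Resonance Needs Two Long Runs}

\begin{lemma}\label{tail}
For $t\ge1$, $P(t_k>t)\le C\psi(t)^2$. Moreover, there are numbers $\theta_K\to0$ with the following property. For large $t$, except with probability $\theta_K\psi(t)^2$, the event $t_k>t$ implies that there are runs $i<i'$ with
\[
k-K\le i\le k\le i'\le k+K,\qquad \zeta_i,\zeta_{i'}>t/4K .
\]
\end{lemma}

\emph{Proof.} Let $t$ be large, and suppose that $|f_{k+1}M_ke_k|<e^{-t}\|M_k\|$ at one of the two energies. There are two cases.

If $|M_ke_k|\ge e^{-t/2}\|M_k\|$, then $f_{k+1}$ and $M_ke_k$ have overlap below $e^{-t/2}$ at junction $k+1$.

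Otherwise $\zeta_k>t/2$. Choose a unit covector $y$, depending only on run $k$, with $|yM_k|=\|M_k\|$. Then $yM_k$ and $e_k$ have overlap below $e^{-t/2}$ at junction $k$.

From the junction so found, count runs to the left until the sum of their $\zeta$'s first exceeds $t/4$. Do the same to the right. Call the counts $q_-$ and $q_+$, and put $n=\max q_\pm$. In the second case $q_+=1$. Each side contains a run with $\zeta>t/4n$. These runs $i<i'$ satisfy $i\le k\le i'$.

Transport the pair, using the energy $z$ to the left of run $k$ and $E$ to its right. At every junction strictly inside the counted range, the overlap is below $e^{-t/4}<\eta_0$. The longer side therefore contains a stretch of at least $(n-2)/2$ runs, avoiding $i$ and $i'$, on which Lemma~\ref{pivot}(i) fails. The vector entering this stretch depends only on runs to its left, and the covector only on runs to its right.

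There are $O(n^3)$ choices of $q_\pm,i,i'$. By (R1), the probability for a given $n$ is at most $Cn^3\rho^{n/2}\psi(t/4n)^2$. This is at most $\psi(t)^2$ times a summable function of $n$. Summing over all $n$ gives the first claim, and summing over $n>K$ gives the second. \hfill$\Box$

\subsection{A Local Formula for the Difference of Exponents}

Put
\begin{equation}
Y_k=\log\left|\frac{f_{k+1}M_k(z)e_k}{f_{k+1}M_k(E)e_k}\right|
=\log\frac{|M_k(z)e_k|}{|f_{k+1}M_k(E)|}+\log|f_{k+1}e_{k+1}|-\log|f_ke_k| .
\label{Y}
\end{equation}
Since $|f_ke_k|\ge e^{-t_k}$, Lemma~\ref{tail} shows that $\log|f_ke_k|$ is integrable. Stationarity and Eq.~(\ref{osel}) give the exact relation
\begin{equation}
\bar m\,\big(\Gamma_j(z)-\Gamma_j(E)\big)=\langle Y_0+Y_1\rangle .
\label{local}
\end{equation}

The analytic diagonalization of $T_s$ shows that $\log\|M_k(z)\|-\log\|M_k(E)\|=O(1+\epsilon r_k)$. For $\epsilon r_k\le1$ it also gives $\|M_k(z)-M_k(E)\|\le C\epsilon r_k\|M_k(E)\|$. Hence always $|Y_k|\le t_k+C(1+\epsilon r_k)$, while $|Y_k|\le C\epsilon^{1/4}$ when $t_k\le L/2$ and $r_k\le\epsilon^{-1/4}$. Since $\langle r_k\rangle<\infty$, every event ${\cal A}$ satisfies
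\begin{equation}
\langle|Y_k|;{\cal A}\rangle\le C\langle t_k;{\cal A}\cap\{t_k>L/2\}\rangle+C\epsilon^{1/5}.
\label{basic}
\end{equation}

\emph{The case $\alpha=\infty$.} As in the proof of Lemma~\ref{tail}, $t_k>t$ gives an overlap below $e^{-t/2}$ at some junction. On the $n=\lfloor ct\rfloor$ runs to its left, either Lemma~\ref{pivot}(i) fails or the sum of the $\zeta$'s exceeds $t/4$. Except with probability $Cn\epsilon$, none of these runs is longer than $1/\epsilon$. With this truncation the $\zeta$'s have uniformly bounded exponential moments. So (R1) and Chernoff's inequality give, for small $c$,
\[
P(t_k>t)\le C(e^{-c't}+\epsilon t).
\]
Use this for $t\le\epsilon^{-1/3}$, and Lemma~\ref{tail} for larger $t$. Equations (\ref{local}) and (\ref{basic}) yield $|\Gamma_j(z)-\Gamma_j(E)|\le C\epsilon^{c''}$. This is Theorem 1(d) for the exponents.

\emph{The case $\alpha<\infty$.} Equation (\ref{basic}) and Lemma~\ref{tail} give $\langle|Y_k|\rangle\le CL^{1-2\alpha}$. Splitting the mean in Eq.~(\ref{basic}) at $t_k=\theta^{-1/2\alpha}L$ gives, for $0<\theta\le1$,
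\begin{equation}
P({\cal A},\,t_k>L/2)\le\theta L^{-2\alpha}\quad\Longrightarrow\quad
\langle|Y_k|;{\cal A}\rangle\le C\theta^{1-1/2\alpha}L^{1-2\alpha}+C\epsilon^{1/5}.
\label{ui}
\end{equation}
Thus events of probability $o(L^{-2\alpha})$ do not affect the leading term.

\subsection{Contribution of the Traps}

Fix $E$, with $\alpha<\infty$, and two large integers $K,K'$. Choose $c_K=c/K$ so that $\zeta_i>L/8K$ implies $r_i\ge c_KL$. A \emph{trap} is a stretch of runs $i,\dots,i'$, with $0<i'-i\le2K$, such that:
\begin{itemize}
\item the letters of both end runs have an evanescent mode;
\item both end runs have lengths in $[c_KL,K'L]$;
\item all inner runs have length at most $K'$.
\end{itemize}

Apply Lemma~\ref{tail} with $t=L/2$. For large $L$, a run whose modes all propagate can have $\zeta>L/8K$ only if it is longer than $1/\epsilon$. This has probability $O(\epsilon)$. By (R1) and (R2), the probability that the two long runs are present but one of the upper length bounds fails is at most $C_KL^{-2\alpha}/K'$. Hence
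\begin{equation}
P(t_k>L/2,\ \text{run $k$ lies in no trap})\le(C\theta_K+C_K/K')L^{-2\alpha}+O(\epsilon).
\end{equation}
For large $L$ a run lies in at most two traps. It lies in two only with probability $O(L^{-3\alpha})$, since that requires three long runs. By Eq.~(\ref{ui}) and stationarity,
\begin{equation}
\langle Y_0+Y_1\rangle=\Big\langle\sum_{\text{traps with }i\in\{0,1\}}\ \sum_{k=i}^{i'}Y_k\Big\rangle+{\rm error}.
\label{traps}
\end{equation}
Here $L^{2\alpha-1}\,{\rm error}\to0$ when $L\to\infty$, $K'\to\infty$ and $K\to\infty$, in this order.

Let a trap spell the word $s^\ell w\,s'^{\,\ell'}$. Its transfer matrix is $G=T_{s'}^{\ell'}J_{s'}M_wT_s^\ell J_s$. The second form in Eq.~(\ref{Y}) telescopes:
\begin{equation}
\sum_{k=i}^{i'}Y_k=\log|f_{i'+1}G(z)e_i|-\log|f_{i'+1}G(E)e_i| .
\end{equation}
By Eq.~(\ref{generic}), this equals $\log\|G(z)\|-\log\|G(E)\|+O(\sqrt L)$, except with conditional probability $o(1)$. The exception has total probability $o(L^{-2\alpha})$, so Eq.~(\ref{ui}) allows us to discard it.

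In the eigenbases, the $(I',I)$ entry of $T_{s'}^{\ell'}J_{s'}M_wT_s^\ell$ at energy $z$ has modulus comparable to
\[
\exp\big(k_I\ell+k_{I'}\ell'-\nu(I,I')L\big),
\]
because $\epsilon\ell$ and $\epsilon\ell'$ are bounded. At energy $E$ only the entries with $\nu=0$ remain. Therefore
\begin{equation}
\log\|G(z)\|-\log\|G(E)\|=L\,\tau_j(\ell/L,\ell'/L)+O(1).
\end{equation}

For fixed $K,K'$, only finitely many triples $(s,w,s')$ occur. For each of them, consider the distribution of $(x,y)=(\ell/L,\ell'/L)$, multiplied by $L^{2\alpha}/\bar m$. If $\alpha_s=\alpha_{s'}=\alpha$, then (R3) shows that it converges weakly on $[c_K,K']^2$ to
\[
p(s,w,s')\,\alpha^2(xy)^{-\alpha-1}dx\,dy .
\]
Otherwise it tends to zero, by (R1) and (R2).

Since $\tau_j$ is continuous, the main term of Eq.~(\ref{traps}), multiplied by $L^{2\alpha-1}/\bar m$, tends to a truncation of the series (\ref{Omega}). Triples in which an end letter has only propagating modes are missing from the truncation, but they have $\tau_j=0$. Indeed, all $k_I$ then vanish on that side, and each row and column of an invertible matrix has a nonzero entry.

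The truncations increase to $\Omega_j(E)$. They are bounded because $\langle|Y_k|\rangle\le CL^{1-2\alpha}$. We conclude that $\Omega_j(E)<\infty$ and
\begin{equation}
\Gamma_j(z)-\Gamma_j(E)=\big(\Omega_j(E)+o(1)\big)L^{1-2\alpha}.
\end{equation}
Taking differences in $j$ gives Eq.~(\ref{cusp}).

\subsection{Density of States}

The Thouless formula for bounded ergodic block Jacobi matrices with uniformly invertible hopping \cite{cs,chapman} states that $\Gamma_d(z)=\int\log|z-E'|\,dN(E')-{\rm const}$ for all complex $z$. Put $n(u)=N([E-e^{-u},E+e^{-u}])$, a bounded nonincreasing function. Integration by parts gives
\begin{equation}
\Gamma_d(E+ie^{-L})-\Gamma_d(E)=\int_{-\infty}^\infty\frac{n(u)\,du}{1+e^{2(L-u)}} .
\end{equation}

If $\alpha=\infty$, the right side is at least $n(L+1)/2$ and the left side is $O(e^{-cL})$. This completes Theorem 1(d).

If $\alpha<\infty$, the right side is at least $Ln(2L)/2$, so $n(u)=O(u^{-2\alpha})$. The kernel differs from the indicator of $\{u>L\}$ by at most $e^{-2|u-L|}$. Hence
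\[
\int_L^\infty n(u)\,du=(\Omega_d+o(1))L^{1-2\alpha}.
\]
Since $n$ is monotone, we may take the difference of this relation at $L$ and at $(1\pm\delta)L$, and then let $\delta\to0$. The result is Eq.~(\ref{dos}).

\subsection{Bound States}

Let $j=d$. Call $I$ \emph{maximal} if $k_I$ is as large as possible. This means that $I$ contains every mode growing to the right and no mode decaying to the right. The minor $(I,I')$ vanishes exactly when some nonzero solution consists of modes in $I$ on the left and of modes outside $I'$ on the right.

Choose maximal sets $I_*,I'_*$ whose propagating modes are the left-moving ones. A solution belonging to this pair has current $\le0$ on the left and $\ge0$ on the right. By current conservation it has no propagating part, so it is an eigenfunction. Thus, at real energies near $E$, the minor $(I_*,I'_*)$ vanishes only at eigenvalues of $H_{sws'}$. These are countable, so $\nu(I_*,I'_*)<\infty$.

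If $E$ is not an eigenvalue, this pair attains both maxima in Eq.~(\ref{tau}), and $\tau_d=0$. If $E$ is an eigenvalue, the eigenfunction makes the minor of every maximal pair vanish. Then $\tau_d(x,y)\ge c\min(x,y)-\nu(I_*,I'_*)$, which is positive for large $x,y$. This proves the criterion in Theorem 1(c).

For $d=1$, the maximal entry is a nonzero multiple of the Wronskian of the two decaying solutions. At an eigenvalue its derivative is proportional to the squared norm of the eigenfunction, so $\nu=1$. The two off-diagonal entries are then nonzero, because the matrix is invertible. Hence
\[
\tau_1=\max(2\kappa\min(x,y)-1,\,0).
\]
Its integral in Eq.~(\ref{Omega}) is $\int_1^\infty(2\kappa/u)^{2\alpha}du$. This gives Eq.~(\ref{explicit}) and completes the proof of Theorem 1.

\section{Summary and Discussion}

We have determined the leading logarithmic singularity of the Lyapunov exponents and of the integrated density of states in the two- and three-chain models. For $B_0=B_1=1$ these functions are H\"older continuous at every regular energy. Long runs of an evanescent letter create logarithmic cusps at the bound-state energies of finite words. These energies fill whole intervals densely, and there the correlation produces sharp peaks of the localization length. Where all modes of both letters propagate, the correlation creates no such cusps.

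For $B_0=B_1=B>3/2$, the sequence has the power spectrum $S(f)\sim f^{-\beta}$ with $\beta=2-1/(B-1)$ \cite{review}. The exponents in Eqs.~(\ref{cusp}) and (\ref{dos}) are then $3-2\beta$ and $4-2\beta$. As $B\to2$ they approach the values $1$ and $2$ of Dyson's singularity, now at a dense set of energies instead of the band center.

We have not treated the nonstationary regime $B\ge2$, the finitely many exceptional energies including $E=0$, or the three-chain variant of Ref.~\cite{yamada04} with alternating backbone hopping. In the three-chain model, Eq.~(\ref{cusp}) gives the coefficient of $\gamma_d$ at every regular energy with $\alpha<\infty$. We have proved that it is positive on a dense set only near the outer edge.

\appendix

\section{Modified Bernoulli Map}\label{appmap}

Let $g_s:[0,1]\to\overline{I_s}$ be the inverse branches of $F$, and put $y_\ell=g_0^\ell(1)$. The initial run of zeros has length $\ell$ on $g_0^\ell(I_1)=[y_{\ell+1},y_\ell)$. The recursion $y_\ell=F(y_{\ell+1})$ gives $y_\ell=2^{-\ell}$ for $B_0=1$, and otherwise
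\[
y_\ell\sim\tfrac12(\alpha_0/\ell)^{\alpha_0}.
\]

On $I_1$ we have $\log(g_0^\ell)'=-\sum_{i=1}^\ell\log F'\circ g_0^i$. The $i$th term oscillates by $\log F'(y_i)-\log F'(y_{i+1})$, which is summable. So the probability densities $(g_0^\ell)'/(y_\ell-y_{\ell+1})$ converge uniformly on $\overline{I_1}$ to a positive continuous function $\varrho_0$.

In particular these densities are uniformly bounded. Using $y_{i+1}\ge y_i/2$, the derivative of $\log(g_0^\ell)'$ is therefore at most
\[
C(B_0-1)\sum_iy_i^{B_0-2}(y_i-y_{i+1})\le C .
\]
Also $(g_0^\ell)'\le1/F'(y_2)<1$ on $I_1$. The same statements hold for the letter $1$, by the reflection $X\to1-X$.

Thus the map of $I_0$ that skips two runs has full branches and is uniformly expanding. Its inverse branches have uniformly Lipschitz logarithmic derivatives. Such a map has an ergodic invariant probability with a Lipschitz density $h_0$ bounded away from zero \cite{aaronson}. After one run this density becomes a density $h_1$ on $I_1$ with the same properties. The process $(r_k)$ is the two-sided extension of this system. Property (R1) follows from bounded distortion, and (R2) from the asymptotics of $y_\ell$.

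For (R3), take $s=0$, and let $g_w$ be the composition of the inverse branches along $w$. The frequency in question is
\[
\frac1{\bar m}\sum_{n\ge\ell}\int_{g_wg_{s'}^{\ell'}[0,1]}h_0(g_0^ny)\,(g_0^n)'(y)\,dy .
\]
As $\ell\to\infty$, the summed integrand is uniformly asymptotic to $h_0(0)\varrho_0(y)y_\ell$. As $\ell'\to\infty$, the interval shrinks to the point $g_w(s')$, and its length is asymptotic to $\frac12g_w'(s')(\alpha_{s'}/\ell')^{\alpha_{s'}}$. Here we identify a letter with the corresponding fixed point of $F$. Hence, for either $s$,
\begin{equation}
p(s,w,s')=\frac{\alpha_s^{\alpha_s}\alpha_{s'}^{\alpha_{s'}}}{4\bar m}\,h_s(s)\,\varrho_s(g_w(s'))\,g_w'(s').
\label{pformula}
\end{equation}

\section{The Group of the Transfer Matrices}\label{appzar}

The Zariski closure ${\cal G}$ of a semigroup of invertible matrices is a group. In the two-chain model it contains $T_0$ and $T_1$. For $E\ne0$, the matrices $T_0T_1^{-1}$ and $T_1^{-1}T_0$ are nontrivial upper and lower unipotents. So ${\cal G}=SL_2$.

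For the three-chain model we first treat $E$ as an indeterminate, working over the algebraic closure of $\mathbb C(E)$. Fix a letter $s$ and let $s'$ be the other one. After a conjugation, ${\cal G}$ contains $T_s$ and $D=J_sT_{s'}J_{s'}T_s^{-1}$.

\emph{A maximal torus.} The eigenvalues $x_i$ of $R_s$ are the roots of
\[
\begin{array}{ll}
(ax-E)(c_sx-E)-2W_s^2 & (d=2),\\[2pt]
(ax-E)(c_sx-E)(bx-E)-W_s^2\big((a+b)x-2E\big) & (d=3).
\end{array}
\]
The first polynomial is irreducible if $c_s\ne a$. The second is odd in $(x,E)$, so a linear factor either is homogeneous or comes with its reflection. In both cases the linear part divides the cubic part. Since $a\ne b$, the second polynomial is therefore irreducible if $c_s\ne(a+b)/2$.

Assume irreducibility. The Galois group acts on the $\lambda_i^{\pm1}$ by signed permutations, transitively on the index $i$. At the top eigenvalue $E$ of $2A_s+V_s$, exactly one $x_i$ equals $2$, with positive derivative, and the others exceed $2$. A loop around this energy inverts one $\lambda_i$ and fixes the rest. By transitivity, every single inversion belongs to the Galois group.

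A relation $\prod\lambda_i^{n_i}=1$ then gives $\lambda_i^{2n_i}=1$, so all $n_i=0$. Hence the powers of $T_s$ are dense in a maximal torus.

\emph{The root spaces.} The Lie algebra of ${\cal G}$ is the sum of the Lie algebra of this torus and a Galois-invariant family of root spaces. For $d\le3$ the short roots form a single orbit, and their root spaces generate the whole symplectic algebra. So either ${\cal G}$ is the full group, or its identity component preserves each plane spanned by a pair of modes $\lambda_i^{\pm1}$.

The matrix $D$ describes one letter $s'$ at site $0$ of the pure chain $s$. Put
\[
\Theta=A_*^{-1}A_s,\qquad \vartheta=c_s/c_*,\qquad \mu=\vartheta W_{s'}/W_s .
\]
Equation (\ref{three}) at the sites $-1,0,1$ shows that $D$ acts on solutions of the pure chain by
\[
(\phi_0,\phi_1)\mapsto\big(\phi_0,\ \phi_1+(R'-R_s)\phi_0\big),\qquad R'=A_*^{-1}(E-V_{s'})\Theta .
\]
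So $D$ is unipotent and lies in the identity component. If it preserved the planes, $R'$ would commute with $R_s$. But
\[
R'-\mu R_s=EA_s^{-1}(\Theta^2-\mu)
\]
is diagonal, with entries $E(1-\mu)/a$, $E(\vartheta^2-\mu)/c_s$ and, for $d=3$, $E(1-\mu)/b$. A diagonal matrix commutes with the tridiagonal matrix $R_s$ only if it is scalar.

We have $(\vartheta,\mu)=(4/3,2/3)$ for $s=0$, and $(2/3,4/3)$ for $s=1$. For $d=3$ the matrix is never scalar, and at least one letter has $c_s\ne(a+b)/2$. For $d=2$ the choice $s=0$ works unless $c_0/a\in\{1,10/3\}$, and $s=1$ works unless $c_0/a\in\{2,16/3\}$. So ${\cal G}$ is always the full group.

\emph{Real energies.} By Burnside's theorem, the adjoint matrices of finitely many words span the full matrix algebra. This says that a certain polynomial in $E$ is nonzero. Away from its zeros the adjoint action is irreducible, so the Lie algebra of ${\cal G}$ is zero or everything. It cannot be zero for real $E$. A finite real symplectic group is conjugate into $U(d)$, and so acts reducibly.

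\section{Proof of Lemma~\ref{pivot}}\label{apppivot}

\emph{Contracting words.} Let $m=\dim{\cal V}$, and fix a large integer $Q$. A Zariski dense semigroup of $Sp(2d,\mathbb R)$ contains an element $g$ whose eigenvalues have distinct moduli \cite{gm,bq}. Its normalized powers on ${\cal V}$ tend to a rank-one matrix $uv$.

By density and irreducibility, we can choose arbitrarily many elements $h_i,h_i'$ of the semigroup such that any $m$ of the vectors $h_iu$ are independent, and likewise for the covectors $vh_i'$. Keep $Q$ indices for which the numbers of runs in $h_ih_i'$ agree modulo that of $g$. Then the words $h_ig^{n_i}h_i'$ can be given a common number of runs, with all $n_i$ arbitrarily large.

We obtain a set $S$ of $Q$ such words, unit vectors $u_\sigma$, unit covectors $v_\sigma$ and a number $\eta\in(0,1)$ with two properties. The construction follows Ref.~\cite{ams}.
\begin{enumerate}
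\item For any unit covector $y$, fewer than $m$ words have $|yu_\sigma|<\eta$. For any unit vector $x$, fewer than $m$ words have $|v_\sigma x|<\eta$.
\item Up to a scalar factor, the matrix of $\sigma$ is within $\delta=\eta^4/16$ of $u_\sigma v_\sigma$, for all energies in a small disc.
\end{enumerate}
The number $\eta$ comes from compactness, and is fixed before the $n_i$ and the disc.

\emph{Marking.} Divide the runs into consecutive groups of the common size. Let $P(\sigma)$ be the probability that a group equals $\sigma$. Mark a group equal to $\sigma\in S$ with probability $\min_SP/P(\sigma)$, using independent coins. By (R1), the number $k$ of marks is at least $cn$, except with exponentially small probability.

Condition on the positions of the marks and on all unmarked runs. By (R1), changing one marked word changes the probability by a factor of at most $C_0^4$. So each list $(\sigma_1,\dots,\sigma_k)\in S^k$ has conditional probability at most $(C_0^4/Q)^k$.

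\emph{Deletion.} Add the end indices $0$ and $k+1$. For $i<i'$, let $\Pi_{ii'}$ be the product of everything strictly between these positions. For part (i), include the given vector in $\Pi_{0i'}$ and the given covector in $\Pi_{i,k+1}$. Call a pair $(i,i')\ne(0,k+1)$ \emph{bad} if
\[
\|v_{\sigma_{i'}}\Pi_{ii'}u_{\sigma_i}\|<\eta^2\|\Pi_{ii'}\| ,
\]
where a factor belonging to an end index is omitted.

For fixed $\Pi_{ii'}$, at most a fraction $2m/Q$ of the choices make the pair bad. To see this, apply property 1 first to $\sigma_i$, with the top singular covector of $\Pi_{ii'}$, and then to $\sigma_{i'}$, with the vector $\Pi_{ii'}u_{\sigma_i}$.

As long as two neighboring surviving indices form a bad pair, delete them, but never delete an end index. The deleted pairs do not cross. So the pattern is determined by giving each index one of five labels: surviving, opening, closing, paired with $0$, or paired with $k+1$.

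For a fixed pattern, choose the words pair by pair, in order of increasing $i'-i$. At each step $\Pi_{ii'}$ is already known. If more than $k/2$ indices are deleted, there are at least $k/4$ pairs. This has probability at most
\[
(5C_0^4)^k(2m/Q)^{k/4}\le2^{-k}
\]
for large $Q$.

\emph{The survivors.} Otherwise $q\ge k/2$ indices survive, and no neighboring pair is bad. Let $\Pi_0,\dots,\Pi_q$ be the products between them, and normalize the surviving words as in property 2. Start from a unit input that attains the norm in the condition for the first pair.

We claim that just after each survivor $\sigma$ the vector is a multiple of $u_\sigma+u'$, with $|u'|\le\eta^2/2$. Indeed, if $\sigma'$ is the next survivor, then
\[
|v_{\sigma'}\Pi_l(u_\sigma+u')|\ge\tfrac12\eta^2\|\Pi_l\| ,
\]
while the remainder of $\sigma'$ contributes at most $2\delta\|\Pi_l\|$. So the next error is at most $4\delta/\eta^2\le\eta^2/2$. The first step is the same, with $u'=0$.

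After the last survivor, $|\Pi_q(u_\sigma+u')|\ge\frac12\eta^2\|\Pi_q\|$. In part (i), $\Pi_q$ is the transported covector, so the overlap at this junction is at least $\eta_0=\eta^2/4$.

In part (ii), the same induction shows that the whole product has norm at least $(\eta^2/2)^{q+1}\prod\|\Pi_l\|$. Its exterior square has norm at most $(2\delta)^q\prod\|\Pi_l\|^2$. The ratio of its two largest singular values is therefore at most $4\eta^{-4}2^{-q}$. \hfill$\Box$

\section{The Outer Edge of the Three-Chain Model}\label{appedge}

Set $E=E_+$ and take any sequence of letters. Let $h>0$ be the Perron vector of $2A_0+V_0$, repeated in every slice. Then $Hh\le E_+h$.

Define the $d\times d$ matrix $m_n$ as a sum over lattice paths from slice $n+1$ to their first visit to slice $n$, each step weighted by its hopping integral divided by $E_+$. After conjugation by $h$ this is a substochastic hitting matrix, so $m_nh\le h$. Its entries are uniformly bounded below, and $A_nm_n$ is symmetric by path reversal. The solutions $\phi_{n+1}=m_n\phi_n$ therefore form an invariant Lagrangian plane ${\cal F}$.

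Put $\pi(n,k)=\|m_{n-1}\cdots m_k\|$, which is at most $C$. Uniform positivity gives $\pi(n,k)\pi(k,0)\asymp\pi(n,0)$. By Birkhoff's contraction theorem for positive matrices, there is an invariant hyperplane ${\cal F}'\subset{\cal F}$ on which the $n$-step transfer matrix has norm at most $C\theta^n\pi(n,0)$, with $\theta<1$. On ${\cal F}/{\cal F}'$ the transfer matrix acts by a factor comparable to $\pi(n,0)$.

Let ${\cal F}''$ be the symplectic complement of ${\cal F}'$, of dimension $d+1$. By duality, the action on ${\cal F}''/{\cal F}$ is comparable to $1/\pi(n,0)$. The norm on ${\cal F}''$ is thus at most
\[
C\sum_{k\le n}\frac{\pi(n,k)}{\pi(k,0)}\le\frac{C(n+1)}{\pi(n,0)} .
\]
By the min-max principle, these two norms bound the singular values $\sigma_{d+2}=1/\sigma_{d-1}$ and $\sigma_d$, respectively. Hence $\sigma_d/\sigma_{d-1}\le C(n+1)\theta^n$ for every sequence.

A uniform exponential gap of this kind implies a dominated splitting over the full shift \cite{bg}. A dominated splitting persists under perturbation, and the sum of the exponents on the dominating bundle is real analytic in the parameter \cite{ruelle}. So $\Gamma_{d-1}$ is real analytic near $E_+$.

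For $a\ne b$ we have $\xi=1/\gamma_d$ by definition. For $a=b$ we must compare $\gamma_d$ with the exponent $\kappa={\rm arccosh}(E/2a)$ of the clean chain. Paths that stay on the backbone contribute $e^{-\kappa}$ to the backbone entry of $m_n$, and the other paths add a positive constant. So $\gamma_d<\kappa$ at $E_+$. This inequality persists nearby, because $\Gamma_d$ is upper semicontinuous and $\Gamma_{d-1}$ is continuous.

\end{document}
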